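# Asymptotically Independent U-Statistics at Every Sample Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Xu, Wu and Pan introduced U-statistics of orders $a=1,2,\dots$ for testing that a $p\times p$ covariance matrix is diagonal. They proved that these are asymptotically independent and normal as $n,p\to\infty$. For i.i.d. sub-Gaussian coordinates with $\log p=o(n^{1/7})$, they also proved asymptotic independence from the largest sample correlation. We show that both kinds of independence come from the dimension alone. For uncorrelated mixing coordinates, as $p\to\infty$ and uniformly in $n$, the statistics behave as independent standardized chi-square variables with $\binom na-\binom n{a-1}$ degrees of freedom, if and only if a variance condition holds. They are then also asymptotically independent of the largest sample correlation, uniformly in $n$. This holds under $\beta$-mixing at any rate, and under $\alpha$-mixing at any stretched exponential rate with eight moments. No subpolynomial $\alpha$-mixing rate suffices, even if all moments up to order eight are Gaussian.

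## 1. Introduction

**Motivation.** Adaptive high-dimensional tests combine several statistics, each suited to a different level of sparsity. The combination is easy to calibrate when the statistics are independent. The available theory sends the sample size $n$ to infinity and, for maxima of sample correlations, limits the growth of the dimension $p$. Neither requirement suits a study with a few subjects and many thousands of dependent features. We ask what is true when only $p\to\infty$.

**A Family of U-Statistics.** Let $\mathbf x_1,\dots,\mathbf x_n$ be i.i.d. copies of $\mathbf x\in\mathbb R^p$, with covariance matrix $(\sigma_{jk})$. To test
$$H_0:\ \sigma_{jk}=0\quad\text{for all } j\ne k,$$
He, Xu, Wu and Pan [6] estimate $\sum_{j\neq k}\sigma_{jk}^a$ without bias by
$$\mathcal U(a)=\sum_{j\ne k}\ \operatorname*{ave}_{i_1,\dots,i_{2a}}\ \prod_{t=1}^a\big(x_{i_{2t-1},j}\,x_{i_{2t-1},k}-x_{i_{2t-1},j}\,x_{i_{2t},k}\big),\tag{1.1}$$
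where the average is over distinct indices. Write $\sigma^2(a)=\operatorname{var}\mathcal U(a)$. They add the statistic $\mathcal U(\infty)=\max_{j<k}|\hat r_{jk}|$, where $\hat r_{jk}$ is the sample correlation. We set $\hat r_{jk}=0$ if a sample variance vanishes.

Their main results assume $H_0$, bounded eighth moments and variances bounded below.

- By [6, Theorem 2.1], finitely many $\mathcal U(a)/\sigma(a)$ converge to independent standard normal variables as $n,p\to\infty$. This assumes either geometric $\alpha$-mixing of the coordinates, or moment identities of elliptical type (their Condition 2.2\*).
- By [6, Theorem 2.3], they are also asymptotically independent of $\mathcal U(\infty)$ if the standardized coordinates are i.i.d. sub-Gaussian and $\log p=o(n^{1/7})$.

**Related Literature.** Zhang, Wang and Shao [17] extend the first theorem to general kernels under cumulant conditions, but do not treat the maximum. Independence of a quadratic statistic and a maximum is proved for independent coordinates in [5, 7, 9], and for two-sample covariance tests in [16]. For example, Heiny and Kleemann [7] allow i.i.d. entries with more than $s\ge4$ moments and $p=O(n^{(s-2)/4})$. Zhao, Wang and Feng [18] treat rank statistics of several orders under mutual independence. Shi [12] gives a general form of the exceedance-counting argument used in this literature. Shu and Zhu [13] bootstrap multilinear statistics jointly with a maximum, for sub-Gaussian data under a growth condition. All these results have $n\to\infty$.

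Two older results are close in spirit to ours. Hsing [8] proved that an asymptotically normal sum of a stationary $\alpha$-mixing sequence is asymptotically independent of its maximum. Székely and Rizzo [14] found a fixed-$n$ limit for distance correlation, in which the number $n(n-3)/2$ determines the degrees of freedom.

**Contributions.** We improve both theorems of [6] for mixing coordinates.

1. We remove the requirement $n\to\infty$. Independent chi-square laws approximate the finite orders uniformly in $n$, under a necessary and sufficient condition (Theorem 2.1).
2. Under two-sided mixing with no rate, the same condition gives asymptotic independence from every maximum of pairwise statistics, uniformly in $n$ (Theorem 2.2). The maximum need not have a limit law.
3. The conclusion of [6, Theorem 2.3] holds under the moment and mixing hypotheses of [6, Theorem 2.1], with no further assumption (Theorem 2.3). It can fail under the alternative Condition 2.2\*. The rate-free analogue of Hsing's theorem is also false for sample correlations (Theorem 2.4).

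Section 2 states the results and Section 3 discusses what remains open. Appendix A proves the results, using lemmas proved in Appendix B.

## 2. One-Sample Covariance Testing

Throughout, $H_0$ holds, $p$ runs through a sequence tending to infinity, and the law of $\mathbf x$ may change with $p$. By location invariance we take $E\mathbf x=0$. We fix a finite set $\mathcal A$ of orders and put $n_0=2\max\mathcal A$. Observations are called rows and coordinates are called columns.

For a set $I$ of $a$ rows, let $x_{I,j}=\prod_{i\in I}x_{i,j}$ and
$$\tau_a=\sum_j\sigma_{jj}^a,\qquad h_a(I)=\frac1{\tau_a}\sum_{j\ne k}x_{I,j}x_{I,k},\qquad \kappa_a=Eh_a^2=\frac1{\tau_a^2}\sum_{j\ne k,\ l\ne m}(Ex_jx_kx_lx_m)^a .$$
These do not depend on $n$. Let $d(n,a)=\binom na-\binom n{a-1}$, and let $F_d$ be the distribution function of $(\chi^2_d-d)/\sqrt{2d}$. For two $\sigma$-fields, $\alpha(\mathcal F,\mathcal G)=\sup_{A\in\mathcal F,B\in\mathcal G}|P(A\cap B)-P(A)P(B)|$.

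### 2.1. Asymptotically Independent U-Statistics

**Condition 2.1 (Moments).** The $\sigma_{jj}$ are bounded away from zero. The families $\{x_j^2\}$ and $\{x_j^2x_k^2:j\ne k\}$, taken over all $p$, are uniformly integrable.

**Condition 2.2 (Mixing).** For every $\varepsilon>0$, $\alpha_p(\varepsilon p)\to0$, where
$$\alpha_p(r)=\sup_t\alpha\big(\sigma(x_j:j\le t),\ \sigma(x_j:j\ge t+r)\big).$$

No stationarity and no mixing rate is assumed.

**Theorem 2.1.** *Under Conditions 2.1 and 2.2, the following are equivalent as $p\to\infty$.*

(i) *$\kappa_a\to2$ for every $a\in\mathcal A$.*

(ii) $\displaystyle\sup_{n\ge n_0}\ \sup_{z}\Big|P\Big(\frac{\mathcal U(a)}{\sigma(a)}\le z_a,\ a\in\mathcal A\Big)-\prod_{a\in\mathcal A}F_{d(n,a)}(z_a)\Big|\to0.$

*In that case $d(n,a)\,\sigma^2(a)/(2\tau_a^2)\to1$ uniformly in $n\ge n_0$.*

If one asks only for the regime $n,p\to\infty$, a weaker condition is exact.

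**Proposition 2.1.** *Under Conditions 2.1 and 2.2, $\mathcal U(a)/\sigma(a)\Rightarrow N(0,1)$ along every sequence $n=n_p\to\infty$ if and only if $h_a^2$ is uniformly integrable over $p$. If this holds for all $a\in\mathcal A$, the joint limit has independent components.*

Condition (i) is easy to check.

**Proposition 2.2.** *Let the $\sigma_{jj}$ be bounded away from zero. Conditions 2.1 and 2.2 hold, and $\kappa_a\to2$, in each of these cases:*

(a) *the coordinates are independent and $\{x_j^2\}$ is uniformly integrable;*

(b) *$\sup E|x_j|^q<\infty$ for some $q>4$, and $\sup_p\alpha_p(r)=o(r^{-2q/(a(q-4))})$.*

### 2.2. The Maximum-Type Statistic

**Condition 2.3 (Two-sided mixing).** For every $\varepsilon>0$, uniformly over intervals $J$,
$$\alpha\big(\sigma(x_j:j\in J),\ \sigma(x_j:\operatorname{dist}(j,J)\ge\varepsilon p)\big)\to0 .$$

This implies Condition 2.2. The left side is at most $3\beta_p(\varepsilon p)$, where $\beta_p$ is the usual $\beta$-mixing coefficient, so $\beta$-mixing at any rate is sufficient.

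Let $M=\max_{j<k}R_{jk}$, where $R_{jk}$ is any real measurable function of columns $j$ and $k$. It may depend on $j,k,n,p$. Examples are $\mathcal U(\infty)$, its studentized version in [6], and maxima of rank correlations. For a Borel set $\Gamma$ define
$$\Delta_{n,p}(M,\Gamma)=\sup_z\Big|P\Big(\frac{\mathcal U(a)}{\sigma(a)}\le z_a,\ a\in\mathcal A;\ M\in\Gamma\Big)-P(M\in\Gamma)\prod_{a\in\mathcal A}F_{d(n,a)}(z_a)\Big|.$$

**Theorem 2.2.** *Assume Conditions 2.1 and 2.3.*

(a) *$\sup_{n\ge n_0}\sup_\Gamma\Delta_{n,p}(M,\Gamma)\to0$ as $p\to\infty$ if and only if $\kappa_a\to2$ for every $a\in\mathcal A$.*

(b) *$\sup_\Gamma\Delta_{n,p}(M,\Gamma)\to0$ as $n,p\to\infty$ if and only if $h_a^2$ is uniformly integrable for every $a\in\mathcal A$.*

In particular, part (a) applies to i.i.d. coordinates from any fixed nondegenerate law with finite variance.

Ordinary $\alpha$-mixing is harder. A correlation between a column on the left and a column on the right can carry information about the columns between them.

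**Theorem 2.3.** *Suppose that the $\sigma_{jj}$ are bounded away from zero, $\sup Ex_j^8<\infty$, and $\alpha_p(r)\le C\exp(-r^b)$ for some $b>0$. Then, as $p\to\infty$,*
$$\sup_{n\ge n_0}\ \sup_{y\ge0}\ \Delta_{n,p}\big(\mathcal U(\infty),[0,y]\big)\to0 .$$

This contains [6, Theorem 2.3] and the mixing case of [6, Theorem 2.1]. Here some rate is indispensable.

**Theorem 2.4.** *Let $\bar\alpha>0$ be nonincreasing, with $\log\bar\alpha(r)=o(\log r)$. There are a sequence $n,p\to\infty$ and vectors $\mathbf x$ such that:*

- *the coordinates are $N(0,1)$, and all mixed moments of order at most eight equal those of $N(0,I_p)$;*
- *$\alpha_p(r)\le\bar\alpha(r)$ for all $r\ge1$, and $\alpha_p(1)\to0$;*
- *the events $\{\mathcal U(1)\le0\}$ and $\{\mathcal U(\infty)<1\}$ have probabilities tending to $1/2$, but the probability of their intersection has a limit greater than $1/4$.*

These vectors satisfy Condition 2.2\* of [6], as well as the hypotheses and statement (i) of our Theorem 2.1.

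### 2.3. Application to Adaptive Testing

Let $\hat\tau_a$ be (1.1) with the sum over $j\ne k$ replaced by the sum over $j=k$. By Lemma A.1, $\hat\tau_a/\tau_a\to1$ in $L^1$, uniformly in $n$. Under Theorem 2.1(i), one may therefore refer
$$d(n,a)\,\{1+\mathcal U(a)/\hat\tau_a\}$$
to the $\chi^2_{d(n,a)}$ distribution. The resulting $p$-values are asymptotically independent and uniform, whatever the sample size. Under Theorem 2.2(a) or 2.3 they are also asymptotically independent of $\mathcal U(\infty)$.

The correction matters in small samples. For $a=1$ and $n=10$, the normal cutoff at level $10^{-4}$ has limiting size $P(\chi_9^2>24.78)\approx0.003$.

## 3. Discussion

Large dimension cannot be dispensed with. For a fixed law with $p=2$ and $n\to\infty$, $\mathcal U(\infty)$ is asymptotically a multiple of $|\mathcal U(1)|$.

Our criteria are exact for the finite orders under $\alpha$-mixing, and for the maximum under two-sided mixing. For the maximum under ordinary $\alpha$-mixing, we have not settled the rates between those of Theorems 2.3 and 2.4. In particular, polynomial rates remain open. We also give no convergence rates, and the null law of $\mathcal U(\infty)$ must be calibrated separately.

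## Appendix A. Proofs

### A.1. Preliminaries

To prove a statement uniformly in $n$, it suffices to treat sequences $n=n_p$ that are constant or tend to infinity. We pass to subsequences freely. We write $\operatorname{cov}(f,g)=Efg-Ef\,Eg$, also for complex variables, and use two standard facts.

- **(M1)** If $|f|,|g|\le1$, then $|\operatorname{cov}(f,g)|\le16\,\alpha(\sigma(f),\sigma(g))$.
- **(M2)** If the pairs $(\mathcal F_i,\mathcal G_i)$ are independent, then $\alpha(\bigvee\mathcal F_i,\bigvee\mathcal G_i)\le\sum_i\alpha(\mathcal F_i,\mathcal G_i)$. The maximal correlation of the two joins is the largest maximal correlation of a pair [1, Section 5].

Thus the mixing conditions remain valid for any fixed number of rows.

Let $E_i$ denote integration over row $i$. For a symmetric function $f$ of $a$ rows, put
$$\pi f(I)=\prod_{i\in I}(1-E_i)f(I),\qquad W_n(f)=\binom na^{-1/2}\sum_{I\subset\{1,\dots,n\},\,|I|=a}\pi f(I).$$
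Then $EW_n(f)^2\le Ef^2$, different orders are uncorrelated, and $\pi h_a=h_a$.

For $K\ge1$ let $B_s=\{j:(s-1)/K<j/p\le s/K\}$, $s\le K$. For $|I|\in\mathcal A$ put
$$S_{s,I}=\tau_{|I|}^{-1/2}\sum_{j\in B_s}x_{I,j},\qquad S_I=\sum_sS_{s,I}.$$
The summands are uncorrelated and $\tau_a\asymp p$. So $ES_{s,I}^2\le C/K$ for large $p$, and deleting $\varepsilon p$ columns changes these sums by $O(\sqrt\varepsilon)$ in $L^2$.

For $|I|=|I'|=a$, let $h(I,I')=\tau_a^{-1}\sum_{j\ne k}x_{I,j}x_{I',k}$. Expanding (1.1) gives
$$\frac{\mathcal U(a)}{\tau_a}=\sum_{c=0}^a(-1)^c\binom ac\operatorname*{ave}_{|I\setminus I'|=c}h(I,I').\tag{A.1}$$

**Lemma A.1.** *Under Conditions 2.1 and 2.2:*

(a) *$h(I,I')-S_IS_{I'}+1\{I=I'\}\to0$ in $L^1$, and $Eh(I,I')^2\to1$ if $I\ne I'$. Also $\hat\tau_a/\tau_a\to1$ in $L^1$, uniformly in $n$.*

(b) *$\binom na^{1/2}\mathcal U(a)/\tau_a=W_n(h_a)+R$, where $R$ is centered, uncorrelated with $W_n(h_a)$, and $ER^2\le C/n$.*

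(c) *For fixed $n$ there is a fixed orthogonal projection $Q$ of rank $d=d(n,a)$ such that, with $S=(S_I)_{|I|=a}$, we have $d\,\mathcal U(a)/\tau_a-(\|QS\|^2-d)\to0$ in $L^1$.*

By tightness and diagonalization, we may assume that for every $K$ the array $(S_{s,I})$ converges in finite-dimensional distributions to an array $(Z_{s,I})$. The law of $Z_I=\sum_sZ_{s,I}$ does not depend on $K$.

**Lemma A.2.** *Under Conditions 2.1 and 2.2, for each $K$ the variables $Z_{s,I}$ are mutually independent and centered, with $EZ_{s,I}^2\le C/K$.*

By Khinchin's theorem on null arrays, $Z_I$ is infinitely divisible. Also $h_a(I)\Rightarrow Z_I^2-1$. If $\kappa_a$ is bounded, then $h_a$ is uniformly integrable, so $EZ_I^2=1$. Fatou's lemma then gives
$$E(Z_I^2-1)^2=2+c_a\le\liminf\kappa_a,\tag{A.2}$$
where $c_a$ is the fourth cumulant of $Z_I$. This cumulant is the fourth moment of the Lévy measure. Hence $c_a\ge0$, with equality only if $Z_I$ is normal.

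The next lemma passes from finitely many rows to arbitrarily many. It is an elementary relative of de Jong's theorem [3].

**Lemma A.3.** *Consider i.i.d. rows with any law depending on $p$, and symmetric kernels $f_a$, $a\in\mathcal A$, with uniformly integrable squares. Suppose that $(f_{|I|}(I))_I$ converges in finite-dimensional distributions to independent variables with variances $v_{|I|}$. If $n\to\infty$, then $\sum_aW_n(f_a)\Rightarrow N(0,\sum_av_a)$. For uniformly bounded kernels, all moments converge.*

### A.2. Proofs of Theorem 2.1 and Proposition 2.1

We begin with the proposition. Sufficiency and joint convergence follow from Lemmas A.1(b), A.2 and A.3 with $f_a=\theta_ah_a$.

Suppose that $h_a^2$ is not uniformly integrable. Along a subsequence $\kappa_a\to\kappa$, where either $\kappa=\infty$ or $v:=E(Z_I^2-1)^2<\kappa<\infty$.

If $\kappa=\infty$, use $E|h_a|\le2$ and let $n\to\infty$ slowly. Then $W_n(h_a)/\sqrt{\kappa_a}\to0$ in probability. If $\kappa<\infty$, then for fixed $n$,
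$$W_n(h_a)\Rightarrow\binom na^{-1/2}\sum_I(Z_I^2-1),$$
and the right side tends to $N(0,v)$ as $n\to\infty$. A sufficiently slow sequence $n_p\to\infty$ therefore gives $W_n(h_a)/\sqrt{\kappa_a}\Rightarrow N(0,v/\kappa)$. In both cases Lemma A.1(b) shows that $\mathcal U(a)/\sigma(a)$ does not converge to $N(0,1)$. This proves the proposition.

For the theorem, first suppose that $h_a^2$ is uniformly integrable and fix $n$. For $I\ne I'$, we have $h(I,I')\Rightarrow Z_IZ_{I'}$ and the second moments converge. So every $h(I,I')^2$ is uniformly integrable, and by (A.1) so is $(\mathcal U(a)/\tau_a)^2$. Lemma A.1(c) gives
$$\frac{d^2\sigma^2(a)}{\tau_a^2}\to V:=2d+c_a\sum_IQ_{II}^2,\qquad \frac{\mathcal U(a)}{\sigma(a)}\Rightarrow\frac{\|QZ\|^2-d}{\sqrt V}.\tag{A.3}$$
The convergence is joint over the orders, and the limits are independent by Lemma A.2.

Assume (i). By (A.2), $Z_I$ is standard normal and $Eh_a^2\to E(Z_I^2-1)^2$. Hence $h_a^2$ is uniformly integrable. For constant $n$, (A.3) gives (ii) and the variance formula. For $n\to\infty$ they follow from the proposition and Lemma A.1(b), since $d(n,a)\sim\binom na$ and $F_d$ tends to the standard normal distribution function.

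Assume (ii). By the proposition, $h_a^2$ is uniformly integrable, so (A.3) holds for $n=n_0$. Its limit is at least $-d/\sqrt V$, whereas the support of $F_d$ extends down to $-d/\sqrt{2d}$. Thus $V\le2d$. Hence $c_a=0$ and $\kappa_a\to2$. ∎

### A.3. Proof of Proposition 2.2

Conditions 2.1 and 2.2 are immediate. By (B.2) below with $c=0$, the terms of $\kappa_a$ with $\{j,k\}=\{l,m\}$ contribute $2+o(1)$. In case (a) all other terms vanish.

In case (b), each other term has at least three distinct indices. Order the four indices and split them at their largest gap, of size $r\ge1$. By $H_0$, one of the two resulting products has mean zero. Davydov's inequality [2],
$$|\operatorname{cov}(f,g)|\le C\alpha^{1-1/s-1/t}\|f\|_s\|g\|_t\qquad(1/s+1/t<1),$$
gives $|Ex_jx_kx_lx_m|\le C\alpha_p(r)^{1-4/q}$. There are $O(pr^2)$ quadruples with largest gap $r$. Their total contribution is at most $Cp^{-1}\sum_{r\le p}r^2\alpha_p(r)^{a(1-4/q)}\to0$. ∎

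### A.4. Proof of Theorem 2.2

Necessity follows by taking $\Gamma=\mathbb R$. For sufficiency, fix sets $\Gamma=\Gamma_p$ and put $g=1\{M\in\Gamma\}$. For fixed real coefficients $\theta$, let $W=\sum_I\theta_IS_I$ if $n$ is constant, and $W=\sum_a\theta_aW_n(h_a)$ if $n\to\infty$. It suffices to prove
$$\operatorname{cov}(e^{\mathrm iW},g)\to0.\tag{A.4}$$
Indeed, take a subsequence on which $Eg$ converges. By (A.4) and Lemma A.1, $g$ and the vector $(\mathcal U(a)/\sigma(a))_a$ have independent limits. The limit of this vector has continuous marginals, so convergence is uniform in $z$.

Define $g_s$ as $g$, but with the maximum taken over pairs outside $B_s$. A maximizing pair meets at most two blocks, so
$$\sum_{s\le K}|g-g_s|\le2.\tag{A.5}$$

**Lemma A.4.** *Let $Y=\sum_{s\le K}Y_s$ with $Y_s\sim N(0,v_s)$, and let $g,g_1,\dots,g_K$ be indicators satisfying (A.5). Suppose that each $Y_s$ is independent of $(g_s,Y-Y_s)$. With $v=\sum v_s$ and $v_*=\max v_s$,*
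$$|\operatorname{cov}(e^{\mathrm iY},g)|\le2(3vv_*)^{1/4}+2v_* .$$

Let $\mathcal G_s$ be generated by the columns outside $B_s$. For a bounded Lipschitz function $F$ of finitely many of the variables $(S_{s,I})_I$,
$$E[F\mid\mathcal G_s]-EF\to0\quad\text{in }L^1.\tag{A.6}$$
To see this, delete $\varepsilon p$ columns at each end of $B_s$, apply Condition 2.3 with (M1) and (M2), and let $\varepsilon\to0$.

**Constant $n$.** This case occurs only in part (a), where $Z_I$ is normal. By Cramér's decomposition theorem each $Z_{s,I}$ is normal. Pass to a joint limit of the block sums and the indicators, and put $Y_s=\sum_I\theta_IZ_{s,I}$. By (A.6), Lemma A.4 applies with $v_s\le C/K$. Letting $K\to\infty$ proves (A.4).

**The case $n\to\infty$.** We use only the uniform integrability of $h_a^2$, which holds in both parts.

*Step 1: truncation.* Let $\phi_L(t)=\max(-L,\min(t,L))$ and $\bar S_{s,I}=\phi_L(S_{s,I})-E\phi_L(Z_{s,I})$. Define $\bar Z_{s,I}$ in the same way. Let $f_{st,a}(I)=\bar S_{s,I}\bar S_{t,I}$ for $|I|=a$, and put
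$$T_{st}=\sum_a\theta_aW_n(f_{st,a}),\qquad T=\sum_{s,t\le K}T_{st}.$$
The variable $T_{st}$ depends only on the columns in $B_s\cup B_t$. Since $W_n$ annihilates constants, and $h_a^2$ is uniformly integrable,
$$\limsup_pE(W-T)^2\le\sum_a\theta_a^2\,E\Big\{Z_{I_a}^2-\Big(\sum_s\bar Z_{s,I_a}\Big)^2\Big\}^2,$$
where $|I_a|=a$. Each $Z_{s,I}=E[Z_I\mid Z_{s,I}]$ is in $L^4$. So for fixed $K$ the right side tends to zero as $L\to\infty$.

*Step 2: a conditional limit.* Fix $s$ and let $\mathbf V=(T_{st})_{t\le K}$. Add to each row a second version of its entries in $B_s$, conditionally independent and identically distributed given its entries outside $B_s$. The enlarged rows are i.i.d. Let $\mathbf V'$ be computed from the second versions.

By (A.6), the new block sums converge, jointly with the old ones, to an independent copy $(Z'_{s,I})_I$ of $(Z_{s,I})_I$. For fixed $I$, the variables
$$\bar Z_{s,I}\bar Z_{t,I}\ \ (t\le K),\qquad \bar Z'_{s,I}\bar Z_{t,I}\ \ (t\ne s),\qquad (\bar Z'_{s,I})^2$$
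are pairwise uncorrelated. Apply Lemma A.3 to linear combinations of the corresponding kernels. It shows that $\mathbf V$ and $\mathbf V'$ converge to independent copies of a centered normal vector with independent components. Let $\varphi$ be its characteristic function. Since $\mathbf V$ and $\mathbf V'$ are i.i.d. given $\mathcal G_s$,
$$E\big|E[e^{\mathrm iu\cdot\mathbf V}\mid\mathcal G_s]-\varphi(u)\big|^2=Ee^{\mathrm iu\cdot(\mathbf V-\mathbf V')}-2\varphi(u)\operatorname{Re}Ee^{\mathrm iu\cdot\mathbf V}+\varphi(u)^2\to0 .$$

*Step 3: conclusion.* Pass to a joint limit of the $T_{st}$ and the indicators. In this limit put $Y_s=T_{ss}+2\sum_{t>s}T_{st}$, so that $Y=T$. Before the limit, $g_s$ and all $T_{tt'}$ with $t,t'\ne s$ are $\mathcal G_s$-measurable. So Step 2 shows that $Y_s$ is normal and independent of $(g_s,Y-Y_s)$. Uniformly in $L$,
$$v_s\le C\sum_a\big(EZ_{s,I_a}^4+EZ_{s,I_a}^2\big).$$
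Since $\sum_sEZ_{s,I}^4\le EZ_I^4$, we have $v\le C$. By Jensen's inequality,
$$EZ_{s,I}^4\le EZ_{s,I}^2+E\big[Z_I^4;\,|Z_{s,I}|>1\big].$$
This tends to zero as $K\to\infty$, uniformly in $s$, because $P(|Z_{s,I}|>1)\le C/K$. Hence $v_*\to0$. Apply Lemma A.4, let $L\to\infty$, and then let $K\to\infty$. This proves (A.4). ∎

### A.5. Proof of Theorem 2.3

We may assume $b\le1$. By Proposition 2.2, $\kappa_a\to2$. It remains to prove (A.4) for $g=1\{\mathcal U(\infty)\le y\}$, with $y=y_p$ arbitrary. The next two lemmas hold under the hypotheses of the theorem.

**Lemma A.5.** *There is an integer $C_1$ such that, for each $\theta$,*
$$E\Big[\exp\Big(\mathrm i\sum_a\theta_aW_n(h_a)\Big)1\{\sqrt n\,\mathcal U(\infty)\le y\}\Big]$$
*varies by $o(1)$ as $n$ ranges over $[p^{C_1},\infty)$, uniformly in $y\in[0,\infty]$.*

**Lemma A.6.** *Let $u=(u_j)$ be a stretch of consecutive coordinates of $\mathbf x$. Let $v$ consist of coordinates at least $p^{7/8}$ places to its right, and let $\tilde v$ be an independent copy of $v$. Let each $D_j(v)\subset\mathbb R$ have at most $2p$ boundary points, with $\{(t,v):t\in D_j(v)\}$ semialgebraic. For $|F_1|,|F_2|\le1$, put*
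$$G(u,v)=F_1(u)F_2(v)\prod_j1\{u_j\in D_j(v)\}.$$
*Then $|EG(u,v)-EG(u,\tilde v)|\le C_kp^{-k}$ for every integer $k\ge1$, uniformly over these choices.*

By Lemma A.5 we may assume $n\le p^{C_1}$.

*Step 1: deleting columns.* Let $K=\lceil\log p\rceil$. Split the columns into $K^2$ consecutive intervals of nearly equal length, and delete the intervals in one residue class modulo $K$. A maximizing pair meets at most two classes. So there is a nonrandom choice of class for which the indicator $g^\circ$, computed from the remaining columns, satisfies $P(g\ne g^\circ)\le2/K$.

The remaining columns form at most $K+1$ runs of length $O(p/K)$, separated by gaps longer than $p^{7/8}$. Their normalized sums $S_I^\circ$ satisfy $S_I^\circ-S_I\to0$ in $L^2$.

Let $\mu$ be the law of the remaining data, and let $\nu$ be the law obtained by making the runs independent. Under $\nu$, the hypotheses of the theorem still hold after renumbering, by (M2). Condition 2.3 also holds, because the runs have length $o(p)$. Thus Section A.4 proves (A.4) under $\nu$.

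*Step 2: comparing the laws.* Call $F$ a product function if $F=\prod_sF_s$, where $F_s$ depends only on run $s$ and $|F_s|\le1$. We claim that for every $k$, uniformly in $F$,
$$E_\mu[Fg^\circ]-E_\nu[Fg^\circ]=O(p^{-k}),\qquad E_\mu F-E_\nu F=O(p^{-k}).\tag{A.7}$$

Pass from $\mu$ to $\nu$ one row at a time. Within a row, work from left to right, making one run $u$ independent of the later runs $v$. At each step, condition on the other rows and on the earlier runs of this row, all of which are independent of $(u,v)$.

In terms of sample covariances, $|\hat r_{jl}|\le y$ means $\hat\sigma_{jl}^2\le y^2\hat\sigma_{jj}\hat\sigma_{ll}$. For $j$ in the current run and $l$ in a later one, this is a quadratic inequality in $u_j$ with coefficients depending on $v$. Intersecting over $l$ gives a set $D_j(v)$ with at most $2p$ boundary points. Every other pair of columns involves at most one of $u$ and $v$. So Lemma A.6 applies to each of the at most $nK\le p^{C_1+1}$ steps. This proves the first claim, and taking $y=1$ gives the second.

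*Step 3: conclusion.* If $n$ is constant, $\exp(\mathrm i\sum_I\theta_IS_I^\circ)$ is a product function. Then (A.7) transfers (A.4) from $\nu$ to the original data.

Now let $n\to\infty$. Given $\varepsilon>0$, choose a real trigonometric polynomial $\psi$ within $\varepsilon$ of $t^2-1$ in $L^2(N(0,1))$. Let $f_a(I)=\psi(S_I^\circ)$. Let $T_\mu$ and $T_\nu$ denote $\sum_a\theta_aW_n(f_a)$, with the projection $\pi$ taken under $\mu$ and $\nu$ respectively.

The $L^2$ distance between $W$ and $T_\mu$ has upper limit at most $\|\theta\|\varepsilon$. The same bound holds under $\nu$ for $T_\nu$ and the corresponding version of $W$. Each $f_a(I)$ is a fixed linear combination of product functions, and $n\le p^{C_1}$. So (M1) and (M2) give $\sup|T_\mu-T_\nu|\to0$.

Under $\nu$, integrating a product function over one row gives a product function. Hence each power $T_\nu^m$ is a linear combination of product functions, with absolute coefficients summing to $p^{O(1)}$. By (A.7), the expectations of $T_\nu^mg^\circ$ and of $T_\nu^m$ under the two laws differ by $o(1)$.

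By Lemma A.3, the moments of $T_\nu$ under $\nu$ converge to normal moments. The Taylor remainder of $e^{\mathrm it}$ after $2m$ terms is at most $t^{2m}/(2m)!$. Letting $p\to\infty$ and then $m\to\infty$ gives
$$\operatorname{cov}_\mu(e^{\mathrm iT_\nu},g^\circ)-\operatorname{cov}_\nu(e^{\mathrm iT_\nu},g^\circ)\to0 .$$
Since (A.4) holds under $\nu$ and $\varepsilon$ is arbitrary, it holds for the original data. ∎

### A.6. Proof of Theorem 2.4

*Construction.* Let $L_0,\dots,L_8$ be the orthonormal Legendre polynomials on $[0,1]$. Define a signed measure $\xi$ on $[0,1]^2$ by
$$\int f\,d\xi=\int_0^1f(t,t)\,dt-\iint f(s,t)\sum_{k=0}^8L_k(s)L_k(t)\,ds\,dt .$$
The integral of $f_1(s)f_2(t)$ vanishes if either factor is a polynomial of degree at most eight. In general it is bounded by $\|f_1\|_{L^2[0,1]}\|f_2\|_{L^2[0,1]}$. So for small $\rho>0$, the measure $\lambda_\rho=N(0,I_2)+\rho\xi$ is a probability law. It has standard normal marginals, Gaussian moments up to order eight, and maximal correlation at most $C\rho$. It gives mass $\rho$ to the diagonal and is otherwise absolutely continuous.

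Let $p=3m$, and let the middle $m$ coordinates be i.i.d. $N(0,1)$. Let $Z$ be their sum divided by $\sqrt m$, and let $\eta$ indicate that $|Z|$ exceeds its median. Given the middle coordinates, draw the pairs $(x_j,x_{2m+j})$, $j\le m$, independently from $\lambda_{2^\eta\rho}$. All moments up to order eight are then those of $N(0,I_p)$.

*Mixing.* Take events $A$ and $B$ on opposite sides of a cut. By (M2), their conditional covariance given the middle coordinates is at most $C\rho$ in absolute value. Each outer third, taken alone, is independent of the middle third. Hence the conditional probabilities of $A$ and $B$ are independent: either one is constant, or they depend on disjoint sets of middle coordinates. Thus $\alpha_p(1)\le C\rho$.

Set $\rho=2^{-1/2}m^{-1/n}$. Since $\bar\alpha$ is subpolynomial, for each large $n$ we can take $m$ so large that $C\rho\le\min\{\bar\alpha(3m),1/n\}$. This gives the second assertion.

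*Dependence.* Let $N=\sum_{i\le n}\eta_i$. For $n\ge3$, almost surely, $\mathcal U(\infty)=1$ exactly when some pair $(x_j,x_{2m+j})$ falls on the diagonal in all $n$ rows. Therefore
$$P\big(\mathcal U(\infty)<1\mid\text{middle columns}\big)=(1-\rho^n2^N)^m=(1-2^{N-n/2}/m)^m .$$
Since $|N-n/2|\to\infty$ in probability, the events $\{\mathcal U(\infty)<1\}$ and $\{N<n/2\}$ agree with probability tending to one.

Finally, $E[h_1\mid Z]=(m-1)(Z^2-1)/(3m)$, so $\operatorname{cov}(h_1,\eta)$ has a positive limit. The fourth moment of $h_1$ equals its Gaussian value and is bounded. By Lyapunov's theorem, $(W_n(h_1),(N-n/2)/\sqrt n)$ has a centered normal limit with positive correlation. Its negative quadrant has probability greater than $1/4$. Lemma A.1(b) completes the proof. ∎

## Appendix B. Auxiliary Lemmas

### B.1. Proof of Lemma A.1

For fixed sets of rows $I,I'$, the variables $\zeta_j=x_{I,j}x_{I',j}$ are uniformly integrable, as products of independent uniformly integrable factors. For any sets of columns $B=B_p$,
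$$p^{-1}\sum_{j\in B}(\zeta_j-E\zeta_j)\to0\quad\text{in }L^1.\tag{B.1}$$
Indeed, after truncation at a fixed level, the variance is $O(\varepsilon+\alpha_p(\varepsilon p))$ for every $\varepsilon>0$.

For $|I|=|I'|=a$, it follows that $\tau_a^{-1}\sum_jx_{I,j}x_{I',j}\to1\{I=I'\}$ in $L^1$. This proves the first claim in (a). Expanding $\hat\tau_a$ as in (A.1) proves the last.

Truncation also gives $Ex_j^2x_k^2-\sigma_{jj}\sigma_{kk}\to0$ uniformly over $|j-k|\ge\varepsilon p$. Hence, for $0\le c\le a$,
$$\tau_a^{-2}\sum_{j\ne k}(Ex_j^2x_k^2)^{a-c}(\sigma_{jj}\sigma_{kk})^c\to1.\tag{B.2}$$
By $H_0$, the left side equals $Eh(I,I')^2$ when $c=|I\setminus I'|\ge1$. This completes (a).

We have $E_ih(I,I')=0$ for every $i\in I\cup I'$. So terms of (A.1) with different unions $I\cup I'$ are uncorrelated. For $c\ge1$, the $c$th average therefore has variance $O(\binom n{a+c}^{-1})$. This proves (b).

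For (c), average (1.1) over the swaps $i_{2t-1}\leftrightarrow i_{2t}$. The product becomes $\langle e_{\mathbf i},w_j\rangle\langle e_{\mathbf i},w_k\rangle$, where $w_j=(x_{I,j})_{|I|=a}$ and the unit vector $e_{\mathbf i}$ is defined by the polynomial identity
$$\langle e_{\mathbf i},w_j\rangle=2^{-a/2}\prod_t(x_{i_{2t-1},j}-x_{i_{2t},j}).$$
The $e_{\mathbf i}$ are the normalized polytabloids of shape $(n-a,a)$. Their span is the Specht module, an irreducible representation of the symmetric group of dimension $d(n,a)$ [11, Chapter 2].

The symmetric matrix $\operatorname{ave}_{\mathbf i}e_{\mathbf i}e_{\mathbf i}^\top$ commutes with permutations, has this span as its range, and has trace one. Its eigenspaces are invariant, so it equals $Q/d$, where $Q$ projects onto the span. Thus
$$d\,\mathcal U(a)/\tau_a=\|QS\|^2-\tau_a^{-1}\sum_j\|Qw_j\|^2 .$$
By (B.1), the subtracted term tends to $\operatorname{tr}Q=d$ in $L^1$. ∎

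### B.2. Proof of Lemma A.2

Centering and the variance bound follow from the $L^2$ bound. Independence between blocks is Bernstein's argument: delete $\varepsilon p$ columns at the end of each block, factor the characteristic function by (M1), and let $\varepsilon\to0$.

To prove independence over $I$, split a block into $L$ sub-blocks. Fix finitely many sets $I$ and coefficients $\theta_I$. Write $S^*_I$ for the normalized sum over one sub-block, and put $e_I=\exp(\mathrm i\theta_IS_I^*)-1$. Then $\|e_I\|_2=O(L^{-1/2})$ and $Ee_I=O(L^{-1})$.

Given $I\ne I'$, we may assume that some row $i$ lies in $I\setminus I'$. By $H_0$ and (B.1),
$$E_iS_I^*=0,\qquad E_i(S_I^*)^2\le C/L+o_{L^1}(1).$$
Since $e_{I'}$ does not involve row $i$,
$$|Ee_Ie_{I'}|\le CL^{-3/2}+o(1),\qquad E|e_Ie_{I'}|^2\le CL^{-2}+o(1).$$
By Cauchy–Schwarz, a product of three or more distinct $e_I$ also has expectation $O(L^{-3/2})+o(1)$. Therefore
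$$E\prod_I(1+e_I)-\prod_IE(1+e_I)=O(L^{-3/2})+o(1).$$
The $L$ sub-blocks are independent in the limit. So the characteristic function of $(Z_{s,I})_I$ differs from the product of its marginals by $O(L^{-1/2})$. Let $L\to\infty$. ∎

### B.3. Proof of Lemma A.3

By uniform integrability and $EW_n(f)^2\le Ef^2$, we may replace $f_a$ by $\phi_L(f_a)$ and assume that the kernels are bounded.

If $I'$ is obtained from $I$ by replacing row $i$ with a new row, then
$$\operatorname{var}E_if(I)=\operatorname{cov}(f(I),f(I'))\to0 .$$
It follows that $\pi f(I)-\{f(I)-Ef(I)\}\to0$ in $L^2$.

Expand the $k$th moment as a sum over $(I_1,\dots,I_k)$, and group terms by their pattern of intersections. There are finitely many patterns. A term vanishes if some row occurs only once. A pattern with $m$ distinct rows has total weight $O(n^{m-\sum_t|I_t|/2})$. So only patterns in which every row occurs exactly twice can contribute.

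By independence in the limit, the expectation of such a term tends to zero unless each set $I_t$ is repeated. In that case the sets form identical pairs, and different pairs are disjoint. The limit is therefore zero for odd $k$, and $(k-1)!!\,(\sum_av_a)^{k/2}$ for even $k$. ∎

### B.4. Proof of Lemma A.4

We use the Stein–Tikhomirov method [15]. Let $H(u)=E[e^{\mathrm iuY}g]$. Since $E[(\mathrm iY_s+uv_s)e^{\mathrm iuY_s}]=0$, the independence assumption gives
$$H'(u)+uvH(u)=\sum_sE\big[(\mathrm iY_s+uv_s)e^{\mathrm iuY}(g-g_s)\big].$$
For $0\le u\le1$, (A.5) bounds the right side in absolute value by
$$2E\max_s|Y_s|+2v_*\le2(3vv_*)^{1/4}+2v_* .$$
Integrating gives the same bound for $|H(1)-e^{-v/2}H(0)|$. The same identity with $g=g_s=1$ gives $Ee^{\mathrm iY}=e^{-v/2}$. ∎

### B.5. Proof of Lemma A.5

For $l=(j,k)$ with $j<k$, let $V_{r,l}=n^{-r/2}\sum_i(x_{i,j}x_{i,k})^r$. By Markov's inequality, with probability $1-O(1/p)$, for all $j$ and $l$,
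$$|V_{1,l}|\le p^2,\quad |V_{2,l}-Ex_j^2x_k^2|\le\frac{p^2}{\sqrt n},\quad V_{4,l}\le\frac{p^3}n,\quad |\bar x_j|+\Big|\frac1n\sum_ix_{i,j}^2-\sigma_{jj}\Big|\le\frac p{\sqrt n}.$$
On this event, for $n\ge p^4$ and $r\ge3$, we have $|V_{r,l}|\le V_{2,l}V_{4,l}^{(r-2)/4}=O(pn^{-1/4})$.

Put $\mathbf V=(V_{1,l})_l$. Newton's identities express elementary symmetric polynomials through power sums, and so give
$$W_n(h_a)=\Psi_a(\mathbf V)+O(p^Cn^{-1/4}).$$
Here $\Psi_a$ is a polynomial of degree $a$ with bounded coefficients that do not depend on $n$. Similarly,
$$\sqrt n\,\mathcal U(\infty)=\Psi_\infty(\mathbf V)+O(p^Cn^{-1/2}),\qquad \Psi_\infty(\mathbf V)=\max_l\frac{|V_{1,l}|}{\sqrt{\sigma_{jj}\sigma_{kk}}}.$$

We use Yurinskii's coupling [10, Section 10.4]. A sum of independent centered vectors $\zeta_i\in\mathbb R^D$ can be coupled to a centered normal vector with the same covariance, so that their distance exceeds $3\delta$ with probability at most $CB(1+|\log B|/D)$. Here $B=D\delta^{-3}\sum_iE\|\zeta_i\|^3$.

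For $\mathbf V$ and $\delta=n^{-1/8}$, we have $B\le Cp^5n^{-1/8}$. The law of the normal vector $\mathbf G$ does not depend on $n$. So for large $C_1$, uniformly in $n\ge p^{C_1}$, our statistics are within $p^{-4}$ of $\Psi_a(\mathbf G)$ and $\Psi_\infty(\mathbf G)$ with probability $1-o(1)$.

It remains to show that $\sup_yP(|\Psi_\infty(\mathbf G)-y|\le p^{-4})\to0$. The absolute value of any centered normal variable has density at most $1/t$ at $t>0$. For $y\ge1/p$, a union bound therefore gives $O(1/p)$. For $y<1/p$, the probability is at most $P(|G_{(1,p)}|\le C/p)$. This tends to zero, because mixing keeps $Ex_1^2x_p^2$ bounded away from zero. ∎

### B.6. Proof of Lemma A.6

Call a function of $(u,v)$ *simple* if it is a sum of at most $\exp(p^{3b/4})$ products $F(u)F'(v)$ with $|F|,|F'|\le1$. Since $\alpha_p(p^{7/8})\le C\exp(-p^{7b/8})$, (M1) shows that its expectations under the true law and the product law differ by $O(p^{-k})$.

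*Rounding.* Let $N=p^{k+2}$. Cut the line at the $i/N$-quantiles of $u_j$. This gives at most $N$ points and $N$ open intervals, each interval having probability at most $1/N$. Let $u_j^*$ be a fixed representative of the piece containing $u_j$.

The indicators of $u_j\in D_j(v)$ and $u_j^*\in D_j(v)$ can differ only if $u_j$ lies in an open piece that meets $\partial D_j(v)$. The number of $j$ for which this happens is a simple function. Its expectation under the product law is at most $2p^2/N$. So under both laws we may replace $u_j$ by $u_j^*$ in the indicators, at cost $O(p^{-k})$.

*Inclusion–exclusion.* We use a truncation familiar from the study of limited independence [4]. Split $u$ into consecutive groups of $\ell=\lceil p^{b/2}\rceil$ coordinates, the last possibly shorter. Let $f_c(u,v)$ indicate that $u_j^*\notin D_j(v)$ for some $j$ in group $c$. It is a sum of at most $(2N)^\ell$ products.

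For a fixed value of $v$, let $\mathcal C(v)$ be the shortest initial segment of groups with
$$\Lambda(v):=\sum_{c\in\mathcal C(v)}Ef_c(u,v)\ge2k\log p,$$
where the expectation is over the marginal law of $u$. If there is no such segment, take all groups. In either case $\Lambda\le2k\log p+1$.

Put $X=\sum_{c\in\mathcal C(v)}f_c$ and $D=\lceil200k\log p\rceil$. Bonferroni's inequality gives
$$\Big|1\{X=0\}-\sum_{d<D}(-1)^d\binom Xd\Big|\le\binom XD .$$
Both the sum and the bound are simple for large $p$, since they consist of $\exp(O(\ell\log^2p))$ products.

Under the product law, condition on $v$ and split $X=X_1+X_2$ into odd and even groups. A product of at most $D$ indicators from one class has expectation within $CD\alpha_p(\ell)$ of its value for independent indicators. For independent indicators,
$$EX_i^D/D!\le4^{-D}Ee^{4X_i}\le4^{-D}e^{54\Lambda}.$$
Hence
$$E\binom XD\le\frac{2^D}{D!}\big(EX_1^D+EX_2^D\big)\le2^{1-D}e^{54\Lambda}+CD(2p)^D\alpha_p(\ell)=O(p^{-k}).$$
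Since $\binom XD$ is simple, this bound holds under the true law too. Consequently, for all $|F|,|F'|\le1$, the two expectations of $F(u)F'(v)1\{X=0\}$ differ by $O(p^{-k})$.

Finally, $\prod_j1\{u_j^*\in D_j(v)\}$ can differ from $1\{X=0\}$ only on the event $\{X=0,\ \Lambda(v)\ge2k\log p\}$. One of the two classes carries at least half of $\Lambda$. So under the product law this event has probability at most $p^{-k}+Cp\,\alpha_p(\ell)$. By the preceding paragraph, it has probability $O(p^{-k})$ under the true law as well. ∎

## References

1. Bradley, R. C. (2005). Basic properties of strong mixing conditions. A survey and some open questions. *Probab. Surv.* 2, 107–144.
2. Davydov, Yu. A. (1968). Convergence of distributions generated by stationary stochastic processes. *Theory Probab. Appl.* 13, 691–696.
3. de Jong, P. (1990). A central limit theorem for generalized multilinear forms. *J. Multivariate Anal.* 34, 275–289.
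4. Even, G., Goldreich, O., Luby, M., Nisan, N. and Veličković, B. (1998). Efficient approximation of product distributions. *Random Structures Algorithms* 13, 1–16.
5. Feng, L., Jiang, T., Liu, B. and Xiong, W. (2022). Max-sum tests for cross-sectional independence of high-dimensional panel data. *Ann. Statist.* 50, 1124–1143.
6. He, Y., Xu, G., Wu, C. and Pan, W. (2021). Asymptotically independent U-statistics in high-dimensional testing. *Ann. Statist.* 49, 154–181. arXiv:1809.00411.
7. Heiny, J. and Kleemann, C. Asymptotic independence of point process and Frobenius norm of a large sample covariance matrix. arXiv:2302.13914.
8. Hsing, T. (1995). A note on the asymptotic independence of the sum and maximum of strongly mixing stationary random variables. *Ann. Probab.* 23, 938–947.
9. Li, D. and Xue, L. Joint limiting laws for high-dimensional independence tests. arXiv:1512.08819.
10. Pollard, D. (2002). *A User's Guide to Measure Theoretic Probability.* Cambridge University Press.
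11. Sagan, B. E. (2001). *The Symmetric Group*, 2nd ed. Springer.
12. Shi, H. A note on the finite-exceedance dependence principle for sum–maximum asymptotic independence. arXiv:2611.03351.
13. Shu, H. and Zhu, T. Joint multiplier bootstrap with leave-out standardization for growing-order U-statistics and maxima. arXiv:2612.46431.
14. Székely, G. J. and Rizzo, M. L. (2013). The distance correlation t-test of independence in high dimension. *J. Multivariate Anal.* 117, 193–213.
15. Tikhomirov, A. N. (1980). On the convergence rate in the central limit theorem for weakly dependent random variables. *Theory Probab. Appl.* 25, 790–809.
16. Yu, X., Li, D. and Xue, L. Fisher's combined probability test for high-dimensional covariance matrices. arXiv:2006.00426.
17. Zhang, Y., Wang, R. and Shao, X. Adaptive testing for high-dimensional data. arXiv:2303.08197.
18. Zhao, P., Wang, H. and Feng, L. Rank-based tests for mutual independence of high-dimensional random vectors via $L_q$ norm. arXiv:2605.25380.
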